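\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\Vscr}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Tilting objects without classification]
{Grothendieck groups and tilting objects without classification}
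\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiten and Van den Bergh showed that a connected noetherian hereditary
$\Ext$-finite abelian category with Serre functor, over an
algebraically closed field, has a finitely generated Grothendieck
group exactly when it has a tilting object or is a tube. We give a
direct proof, which uses neither their classification of such
categories nor the theory of hereditary orders.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Cscr$ be a connected noetherian hereditary abelian category,
$\Ext$-finite over an algebraically closed field $k$ and equipped with
a Serre functor. The summands of a tilting object generate
$K_0(\Cscr)$. Reiten and Van den Bergh proved a converse
\cite[Theorem 6.1]{RV1}: if $K_0(\Cscr)$ is finitely generated, then
$\Cscr$ has a tilting object, unless it is a \emph{tube}, that is, the
category of finite dimensional nilpotent representations of an
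oriented cycle.

Their proof starts from the classification of all the categories
$\Cscr$, which takes up four chapters of \cite{RV2} and relies on the
noncommutative projective geometry of Artin--Zhang and
Artin--Stafford. The classification reduces the question to sheaves of
hereditary orders on curves. For these they compute the Grothendieck
group, construct an exceptional collection from the local structure of
the order, and show that it generates by a criterion involving Krull
dimension. The later structure theorems of van Roosmalen \cite{vR} and
Kussin \cite{K} also build on \cite{RV2}, and we know of no earlier
proof which avoids it.

Here we work inside $\Cscr$ throughout. In the main case we choose a
line bundle $L$ and one Auslander--Reiten orbit $x$ of simple objects,
and we form the ring $A$ of ``endomorphisms of $L$ with poles at $x$''.
Serre duality makes $A$ hereditary and makes the corresponding section
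functor $\Cscr\to\md A$ exact. Since $A$ grows linearly it is
commutative. So it is a Dedekind domain whose class group is a
quotient of $K_0(\Cscr)$, and this forces its ideals to be principal.
Counting powers of one element of $A$ then gives $\Ext^1(L,L)=0$, and a
finite sum of subobjects of $L$ is a tilting object. Beyond textbook
algebra we quote only three classical theorems, stated in
\S\ref{classical}.

Several ingredients are borrowed. Studying $\Cscr$ through line
bundles, rank functions and the Euler form is the method of
\cite{GL,L}, \cite[Ch.~IV]{RV2} and \cite{LR}, and the statements in
sections \ref{sec2} and \ref{sec3} are essentially known; we prove
them in the form needed. On line bundles our functor $R_x$ is the
inverse of the tubular shift of \cite{Me,LP}, and $A$ is an affine
version of the orbit algebras in \cite{K}, where noncommutative
Dedekind domains also arise by localization. That linear growth forces
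finiteness over the center is due to Small and Warfield \cite{SW}, and
Lenagan \cite{Le} gave a proof by counting. The appeal to Tsen's
theorem and to the divisibility of the Jacobian is as in \cite{RV1},
and the tilting object is the canonical one of Geigle and Lenzing
\cite{GL}. What appears to be new is that the single ring $A$ carries
enough information to replace the classification.

Section \ref{sec1} fixes notation. Section \ref{sec2} deals with the
cases where $\Cscr$ has a nonzero projective or only objects of finite
length. Line bundles are studied in section \ref{sec3} and the ring
$A$ in section \ref{sec4}. The tilting object is constructed in
section \ref{sec5}. The theorem is assembled in section \ref{sec6},
and section \ref{sec7} contains some comments.

\section{Background}
\label{sec1}
Throughout, $k$ is algebraically closed and $\Cscr\neq0$ is a connected
noetherian hereditary abelian $\Ext$-finite $k$-category with a Serre
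functor $F$. Dimensions are over $k$ unless indicated, and $(-)^*$ is
the $k$-dual.

\subsection{Tilting objects and the Euler form}
Since $\Cscr$ is hereditary, $\Ext^1$ is right exact in each variable.
Hence subobjects of projectives are projective and quotients of
injectives are injective. Also, each object of $D^b(\Cscr)$ is the sum
of its shifted cohomology objects. The Euler form
\[
\chi(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)
\]
is bilinear on $K_0(\Cscr)=K_0(D^b(\Cscr))$.

As in \cite{RV1}, an object $T\in\Cscr$ is \emph{tilting} if
$\Ext^1(T,T)=0$ and $\add T$ generates $D^b(\Cscr)$ under shifts and
cones.

\subsection{Serre functors}
\label{serre}
By definition $F$ is an autoequivalence of $D^b(\Cscr)$ with natural
isomorphisms $\Hom(M,N)\cong\Hom(N,FM)^*$. Let $M\in\Cscr$ be
indecomposable. Then $FM\cong M'[i]$ with $M'\in\Cscr$ indecomposable,
and every indecomposable $M'$ arises in this way. As
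$\Hom(M,FM)\neq0$, we have $i\in\{0,1\}$. If $i=0$, duality gives
$\Ext^1(M,-)=0=\Ext^1(-,M')$, so $M$ is projective and $M'$ is
injective. If $i=1$, then $\Ext^1(M,M')\neq0$, so $M$ is not projective
and $M'$ is not injective.

Thus $F$ identifies the projectives with the injectives. If there are
no nonzero projectives, then $\tau=F[-1]$ is an autoequivalence of
$\Cscr$, and
\begin{equation}
\label{duality}
\Ext^1(M,N)\cong\Hom(N,\tau M)^*.
\end{equation}

\subsection{Three classical theorems}
\label{classical}
We use the following results.
\begin{itemize}
\item[(G)] (Gabriel \cite{G1,G2}.) An $\Ext$-finite abelian
$k$-category with finitely many simple objects, in which all objects
have finite length, is equivalent to the category of finite
dimensional modules over $\widehat{kQ}/J$. Here $Q$ is the
$\Ext$-quiver of the simple objects, $\widehat{kQ}$ is the completed
path algebra, and $J$ is a closed ideal.
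\item[(T)] (Tsen \cite{T}.) If $Z$ is a function field in one variable
over $k$, then the only finite dimensional central division algebra
over $Z$ is $Z$.
\item[(J)] If $X$ is a smooth connected projective curve over $k$, then
$\Pic^0(X)$ is divisible, being the group of $k$-points of an abelian
variety \cite{Mu}.
\end{itemize}

\section{Projective objects and objects of finite length}
\label{sec2}
\emph{From here to the end of section \ref{sec5} we assume that
$K_0(\Cscr)$ is finitely generated.}

\begin{proposition}
\label{projective}
If $\Cscr$ has a nonzero projective object, then it has a tilting
object.
\end{proposition}
\begin{proof}
Every indecomposable projective has a simple quotient. If two of them,
$P'$ and $P''$, have a common simple quotient, then lifting gives maps
$P'\to P''\to P'$ whose composition is not nilpotent, and so
$P'\cong P''$. Pairing with simple objects by $\chi$ now shows that the
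classes of the indecomposable projectives are linearly independent.
Hence there are only finitely many. Let $P$ be their sum and put
$I=FP$. The projectives form $\add P$ and the injectives form $\add I$.

Let $\Ascr$ consist of the quotients of the objects $P^n$, and let
$\Bscr$ consist of the $M$ with $\Hom(P,M)=0$, or equivalently
$\Hom(M,I)=0$. Both classes are closed under finite sums, quotients and
subobjects (subobjects of $P^n$ being projective), and
$\Ascr\cap\Bscr=0$. So there are no nonzero maps between them.

For $M\in\Cscr$ let $tM\in\Ascr$ be the image of
$\Hom(P,M)\otimes_kP\to M$. Then $M/tM\in\Bscr$. In particular $I/tI$
is an injective object in $\Bscr$, hence zero, so that $I\in\Ascr$.
Dually, the kernel $uM$ of $M\to\Hom(M,I)^*\otimes_kI$ lies in $\Bscr$,
and $M/uM\in\Ascr$ because $I\in\Ascr$. Both $tM\cap uM$ and
$M/(tM+uM)$ lie in $\Ascr\cap\Bscr$, whence $M=tM\oplus uM$. By
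connectedness $\Cscr=\Ascr$. Thus every object has a two-term
resolution in $\add P$, and $P$ is tilting.
\end{proof}

\emph{From here to the end of section \ref{sec5} we also assume that
$\Cscr$ has no nonzero projectives.} An \emph{orbit} will mean a
$\tau$-orbit of isomorphism classes of simple objects. For simple
$S,S'$, formula \eqref{duality} shows that $\Ext^1(S,S')$ is $k$ if
$S'\cong\tau S$ and is zero otherwise. So for $M$ of finite length we
have, in terms of composition multiplicities,
\begin{equation}
\label{mult}
\chi(S,M)=[M:S]-[M:\tau S].
\end{equation}

\begin{lemma}
\label{orbits}
Each orbit $x$ has finite cardinality $p_x$, and $p_x=1$ for all but
finitely many $x$.
\end{lemma}
\begin{proof}
If $S$ has an infinite orbit, then the matrix of $\chi$ on
$S,\tau S,\dots,\tau^nS$ is unitriangular for every $n$. On
representatives of distinct orbits with $p_x>1$ the matrix of $\chi$ is
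the identity. The size of either matrix is bounded by the rank of
$K_0(\Cscr)$.
\end{proof}

\begin{lemma}
\label{split}
Let $\Uscr,\Vscr$ be $\tau$-stable classes of objects with no nonzero
maps between them in either direction. Then an object with a finite
filtration by objects of $\Uscr\cup\Vscr$ is the direct sum of an
object filtered by $\Uscr$ and an object filtered by $\Vscr$, and there
are no nonzero maps between objects of these two kinds.
\end{lemma}
\begin{proof}
By \eqref{duality}, $\Ext^1$ also vanishes between $\Uscr$ and $\Vscr$
in both directions. Now use induction on the length of the filtrations.
\end{proof}

In particular, an object of finite length is a direct sum of objects
each having all its composition factors in one orbit.

\begin{proposition}
\label{tube}
If all objects of $\Cscr$ have finite length, then $\Cscr$ is a tube.
\end{proposition}
\begin{proof}
By Lemma \ref{split} there is just one orbit, so the quiver $Q$ in (G)
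is an oriented cycle. A nonzero series of paths with a fixed source and
target is then a path times a unit. So if $J\neq0$, then $J$ contains a
path, and hence all sufficiently long paths. In that case
$\widehat{kQ}/J$ is finite dimensional and gives a nonzero projective
in $\Cscr$. Therefore $J=0$.
\end{proof}

\section{Line bundles}
\label{sec3}
\emph{From here to the end of section \ref{sec5} we assume in addition
that $\Cscr$ has an object of infinite length.}

Call an object \emph{torsion free} if it has no simple subobject. Every
object is torsion free modulo its largest subobject of finite length.
By \eqref{duality},
\begin{equation}
\label{torsion}
\Hom(M,N)=0=\Ext^1(N,M)\qquad
\text{($M$ of finite length, $N$ torsion free).}
\end{equation}
For an orbit $x$ put $\delta_x=\sum_{S\in x}[S]\in K_0(\Cscr)$ and
\[
r_x(N)=\chi(N,\delta_x)=-\chi(\delta_x,N).
\]
The function $r_x$ is additive and $\tau$-invariant, and by
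\eqref{mult} it vanishes on objects of finite length. For torsion free
$N$ we have
\begin{equation}
\label{rank}
r_x(N)=\sum_{S\in x}\dim\Hom(N,S)=\sum_{S\in x}\dim\Ext^1(S,N).
\end{equation}
Thus $r_x\ge0$ on all objects. Since nonzero objects have simple
quotients, an object has finite length if and only if all $r_x$ vanish
on it.

A \emph{line bundle} is a nonzero torsion free object $L$ all of whose
proper quotients have finite length. Its nonzero subobjects are line
bundles, with the same values of all $r_x$. A nonzero map from $L$ to a
torsion free object is a monomorphism. So $\End(L)$ is a finite
dimensional domain, that is, $\End(L)=k$. In particular $L$ has no
nonzero map to a proper subobject of itself.

\begin{lemma}
\label{filtration}
Every object has a finite filtration whose factors are simple objects
or line bundles.
\end{lemma}
\begin{proof}
The subgroup of $\Hom(K_0(\Cscr),\ZZ)$ generated by the $r_x$ is
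generated by finitely many of them. Their sum $\rho$ is nonnegative on
objects and vanishes exactly on those of finite length. In a nonzero
torsion free object, a nonzero subobject with minimal $\rho$ is
therefore a line bundle. So every nonzero object contains a simple
object or a line bundle, and we conclude because $\Cscr$ is noetherian.
\end{proof}

For an orbit $x$, let $R_xM$ be the intersection of the kernels of all
maps $M\to S$ with $S\in x$; finitely many maps suffice. Then $R_x$ is
a subfunctor of the identity. If $L$ is a line bundle, then by
\eqref{rank} each factor of the chain
\[
L\supseteq R_xL\supseteq R_x^2L\supseteq\cdots
\]
is semisimple of length $r_x(L)$, with summands in $x$.

\begin{lemma}
\label{chain}
Let $L$ be a line bundle which has a quotient $S\in x$.
\begin{itemize}
\item[(a)] $\tau^nS$ is a summand of $R_x^nL/R_x^{n+1}L$ for all
$n\geq0$.
\item[(b)] $\chi(R_x^{mp_x}L,N)\ge\chi(L,N)+m\,r_x(N)$ for torsion free
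$N$ and $m\ge0$.
\item[(c)] For each $M\in\Cscr$ we have $\Ext^1(R_x^nL,M)=0$ for
$n\gg0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The preimage in $L$ of a summand $S$ of $L/R_xL$ is torsion free,
so it is a nonsplit extension of $S$ by $R_xL$. Hence
$\Hom(R_xL,\tau S)\neq0$ by \eqref{duality}. Now iterate.

(b) By (a), each $U\in x$ occurs at least $m$ times in
$L/R_x^{mp_x}L$, and $-\chi(U,N)=\dim\Ext^1(U,N)\geq 0$.

(c) The dual spaces $\Hom(\tau^{-1}M,R_x^nL)$ form a descending chain
in the finite dimensional space $\Hom(\tau^{-1}M,L)$. Their
intersection is zero, since the image of a nonzero map to $L$ has
finite colength, while the colength of $R_x^nL$ is at least $n$.
\end{proof}

\begin{proposition}
\label{connected}
Let $L,L'$ be line bundles and let $x$ be any orbit. Then $r_x(L)>0$,
and $R_x^nL$ embeds in $L'$ for $n\gg0$.
\end{proposition}
\begin{proof}
If $r_x(L)$ and $r_x(L')$ are positive, the embedding exists by Lemma
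\ref{chain}(b), and then $r_y(L)=r_y(L')$ for all $y$. So the nonempty
sets $\Sigma(L)=\{x\mid r_x(L)>0\}$ and $\Sigma(L')$ are equal or
disjoint. Let $\Uscr$ consist of the line bundles $L'$ with
$\Sigma(L')=\Sigma(L)$ and the simple objects whose orbit is in
$\Sigma(L)$. Let $\Vscr$ consist of all other line bundles and simple
objects. These classes are $\tau$-stable, with no nonzero maps between
them. As $\Cscr$ is connected, Lemmas \ref{split} and \ref{filtration}
show that $\Vscr$ is empty. Hence $\Sigma(L)$ contains every orbit.
\end{proof}

\begin{lemma}
\label{two}
There are at least two orbits.
\end{lemma}
\begin{proof}
Take an orbit $x$ and a line bundle $L$, and write $R=R_x$. The objects
$R^nL/R^{n+1}L$ fall into finitely many isomorphism classes. Replacing
$L$ by some $R^iL$, we may assume that $R^nL$ maps onto $L/RL$ for
infinitely many $n$. For large $n$ such an epimorphism lifts to
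$a\colon R^nL\to L$, by Lemma \ref{chain}(c). The monomorphism $a$ is
not invertible, since $R^nL\subsetneq L$. So $\coker a$ has a simple
quotient, and this is not in $x$ because $\im a+RL=L$.
\end{proof}

\section{A Dedekind domain associated with a line bundle}
\label{sec4}
Fix an arbitrary line bundle $L$ and an arbitrary orbit $x$, and write
$R=R_x$, $p=p_x$, $r=r_x(L)$. Taking the direct limit along restriction
maps, define
\[
\Gamma(M)=\varinjlim_n\Hom(R^nL,M),\qquad A=\Gamma(L).
\]
By Lemma \ref{chain}(c), \emph{the functor $\Gamma$ is exact}.

The space $A$ is the union of its subspaces $A_n=\Hom(R^nL,L)$. An
element $a\in A_n$ maps $R^{m+n}L$ into $R^mL$, so it can be composed
with any map $R^mL\to M$. This makes $A$ a $k$-algebra with $A_0=k$ and
$A_mA_n\subseteq A_{m+n}$, and it makes $\Gamma$ a functor to right
$A$-modules. Nonzero elements of $A$ are monomorphisms, so $A$ is a
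domain. We have $A\neq k$ by Lemma \ref{chain}(b). As $L/R^nL$ has
length $nr$, formula \eqref{rank} gives
\begin{equation}
\label{growth}
\dim A_n\le1+\dim\Ext^1(L/R^nL,L)\le1+nr^2.
\end{equation}

For a simple object $S$ we have
\begin{equation}
\label{simple}
\Gamma(S)=0\ \text{ if }S\in x,\qquad
\Gamma(S)=\Hom(L,S)\ \text{ if }S\notin x.
\end{equation}
Indeed, in the first case every map $R^nL\to S$ vanishes on $R^{n+1}L$,
and in the second case $\Hom$ and $\Ext^1$ from $L/R^nL$ to $S$ are
zero. It follows that $\Gamma(R^nM)=\Gamma(M)$ for all $M$. Applying
$\Gamma$ to a map $\phi\colon R^nL\to M$ gives the map
$A\to\Gamma(M)$, $b\mapsto\phi b$. In particular, a nonzero map
$a\colon R^nL\to L$ has a cokernel of finite length with
\begin{equation}
\label{cokernel}
\Gamma(\coker a)=A/aA,\qquad [\coker a]=[L/R^nL]\ \text{ in }K_0(\Cscr).
\end{equation}

\begin{lemma}
\label{ideals}
Every right ideal of $A$ is finitely generated, projective, and of the
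form $\Gamma(N)$ with $N\subseteq L$.
\end{lemma}
\begin{proof}
Let $\mathfrak a\neq0$ be a right ideal. Choose maps
$a_i\colon R^{n_i}L\to L$, $1\le i\le s$, representing elements of
$\mathfrak a$, such that $N=\sum\im a_i$ is maximal. By maximality
$\mathfrak a\subseteq\Gamma(N)$. The epimorphism
$\pi\colon\bigoplus R^{n_i}L\to N$ gives a surjection
$\Gamma(\pi)\colon A^s\to\Gamma(N)$, so
$\Gamma(N)=\sum a_iA=\mathfrak a$. By Lemma \ref{chain}(c),
$\Ext^1(R^mN,\ker\pi)=0$ for large $m$. Then the inclusion
$R^mN\to N$ lifts through $\pi$, and so $\Gamma(\pi)$ splits.
\end{proof}

\begin{proposition}
\label{dedekind}
The ring $A$ is a commutative Dedekind domain, its field of fractions
$K$ is a function field in one variable over $k$, and its class group
$\Cl(A)$ is finitely generated.
\end{proposition}
\begin{proof}
Being a right noetherian domain, $A$ has a division ring $K$ of right
fractions. Choose $t\in A_d\setminus k$ for some $d$. Since $k$ is
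algebraically closed, $t$ is transcendental. Suppose that
$u_1,\dots,u_m\in K$ are left linearly independent over $k(t)$.
Multiplying on the right by a common denominator, we may assume that
they lie in some $A_c$. The elements $t^ju_l$ with $0\le j\le i$ lie in
$A_{c+id}$, so \eqref{growth} gives $m(i+1)\le1+(c+id)r^2$ for all $i$.
Hence $m\le dr^2$, and $K$ has finite left dimension over $k(t)$.

Let $Z$ be the center of $K$. The field $E=Z(t)$ is finite over $k(t)$,
and $K$ has finite left dimension over $E$. The simple ring
$E\otimes_ZK^{\mathrm{op}}$ acts $E$-linearly on $K$, so it embeds in
$\End_E(K)$. Therefore $\dim_ZK<\infty$. In particular $E$ is finite
over $Z$, so $Z$ is a function field in one variable, and $K=Z$ by (T).
Now $A$ is a Dedekind domain by Lemma \ref{ideals}.

By \eqref{simple} and Proposition \ref{connected}, $\Gamma$ takes simple
objects to finite dimensional modules and line bundles to modules
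isomorphic to ideals. By Lemma \ref{filtration} it takes values in the
category $\md A$ of finitely generated modules. The induced map
\[
K_0(\Cscr)\to K_0(\md A)\cong\ZZ\oplus\Cl(A)
\]
is onto, since its image contains the classes of all ideals.
\end{proof}

Commutativity has the following consequence in $\Cscr$.

\begin{corollary}
\label{one}
We have $r_y(L)=1$ for every orbit $y$.
\end{corollary}
\begin{proof}
As $x$ was arbitrary, Lemma \ref{two} allows us to assume $y\neq x$. If
$r_y(L)>1$, there are distinct subobjects $N,N'$ of $L$ such that
$S=L/N$ and $S'=L/N'$ belong to $y$. Since $N+N'=L$, we can write
$1=a+a'$ with $a\in\Gamma(N)$ and $a'\in\Gamma(N')$. Then $a$ acts as
the identity on $\Gamma(S')=A/\Gamma(N')$, which is nonzero by
\eqref{simple}. In particular $a\neq0$.

Represent $a$ by a map $R^nL\to L$ with image in $N$. Its cokernel $M$
has $S$ as a quotient. By \eqref{mult} and \eqref{cokernel},
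\[
[M:U]-[M:\tau U]=\chi(U,L/R^nL)=0\qquad\text{for all }U\in y.
\]
So $S'$ is a composition factor of $M$ as well. Then $\Gamma(S')$ is a
subquotient of $A/aA$, and is killed by $a$ since $A$ is commutative.
This is a contradiction.
\end{proof}

Thus each orbit $y$ contains exactly one quotient $S_y$ of $L$, and
Lemma \ref{chain}(a) becomes
\begin{equation}
\label{factors}
R_y^nL/R_y^{n+1}L\cong\tau^nS_y,\qquad [R_y^{mp_y}L]=[L]-m\delta_y.
\end{equation}
We can now bound the pole of an element of $A$ by its number of zeros.

\begin{lemma}
\label{degree}
For $0\neq a\in A$ the number $d=\dim A/aA$ is finite, and
$a\in A_{dp}$. In particular the units of $A$ lie in $k$.
\end{lemma}
\begin{proof}
Take $n$ minimal with $a\in A_n$. We may assume $n>0$. Let $M$ be the
cokernel of $a\colon R^nL\to L$, and suppose that $M$ has a composition
factor in $x$. By Lemma \ref{split} it then has a subobject $U\in x$,
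whose preimage $N\subseteq L$ is a nonsplit extension
\[
0\to R^nL\xrightarrow{\,a\,}N\to U\to0.
\]
Now $R^{n-1}L$ is also a nonsplit extension of an object of $x$ by
$R^nL$, and $\sum_{S\in x}\dim\Ext^1(S,R^nL)=1$. So the two extension
classes are proportional, and $a$ extends to an isomorphism
$R^{n-1}L\to N$. This contradicts the choice of $n$.

Hence $M$ has no composition factor in $x$. Using \eqref{torsion} and
\eqref{simple}--\eqref{factors} we get
\[
d=\dim\Gamma(M)=\chi(L,M)=\sum_{i=0}^{n-1}\dim\Hom(L,\tau^iS_x)
=\lceil n/p\rceil.\qedhere
\]
\end{proof}

\section{Existence of a tilting object}
\label{sec5}
We keep the notation of section \ref{sec4}.

\begin{lemma}
\label{principal}
The ring $A$ is a principal ideal domain.
\end{lemma}
\begin{proof}
Let $X$ be the smooth projective curve with function field $K$. The
localizations of $A$ at its maximal ideals are discrete valuation rings
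of $K/k$, so they are local rings of closed points of $X$. Let $Y$ be
the set of the remaining closed points. It is nonempty because
$A\neq k$. The sequence
\[
0\to\ZZ^{(Y)}\to\Pic(X)\to\Cl(A)\to0
\]
is exact. Injectivity holds because a function whose divisor is
supported on $Y$ is a unit of $A$, hence constant by Lemma
\ref{degree}.

By (J) the group $\Pic^0(X)$ is divisible, so it maps to zero in the
finitely generated group $\Cl(A)$. It is then a divisible subgroup of
the free group $\ZZ^{(Y)}$, and so it is zero. Thus any point of $Y$
generates $\Pic(X)$, and $\Cl(A)=0$.
\end{proof}

\begin{corollary}
\label{exceptional}
We have $\chi(L,L)=1$, that is, $\Ext^1(L,L)=0$.
\end{corollary}
\begin{proof}
Take an orbit $y\neq x$. The ideal $\Gamma(R_yL)$ has codimension
$\dim\Hom(L,S_y)=1$ in $A$. It has a generator $a\notin k$, and
$a\in A_p$ by Lemma \ref{degree}. So $1,a,\dots,a^m$ are linearly
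independent in $A_{mp}$. For large $m$, Lemma \ref{chain}(c) and
\eqref{factors} give
\[
m+1\le\dim A_{mp}=\chi(R^{mp}L,L)=\chi(L,L)+m.
\]
Since $\chi(L,L)=1-\dim\Ext^1(L,L)$, the claim follows.
\end{proof}

\begin{proposition}
\label{tilting}
The line bundles $R_y^iL$, where $y$ runs through all orbits and
$0\le i\le p_y$, fall into finitely many isomorphism classes. The
direct sum $T$ of a set of representatives is a tilting object.
\end{proposition}
\begin{proof}
Put $L_y=R_y^{p_y}L$, so that $[L_y]=[L]-\delta_y$. For all orbits
$y,z$ we have $\chi(L,L)=\chi(L,\delta_z)=-\chi(\delta_y,L)=1$ and
$\chi(\delta_y,\delta_z)=0$. Therefore
\[
\chi(L_y,L_z)=1,\qquad\chi(L,L_z)=0.
\]
By the first equality there are nonzero maps in both directions between
$L_y$ and $L_z$, so $L_y\cong L_z$. The finiteness assertion now
follows from Lemma \ref{orbits}.

As $\Hom(L,L_z)=0$, the second equality gives $\Ext^1(L,L_z)=0$. For
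$N\subseteq L$ and $L_z\subseteq N'\subseteq L$ the maps
\[
\Ext^1(L,L_z)\to\Ext^1(L,N')\to\Ext^1(N,N')
\]
are surjective, the first by \eqref{torsion} and the second because
$\Cscr$ is hereditary. Hence $\Ext^1(T,T)=0$.

By \eqref{factors}, the triangulated category generated by $\add T$
contains all simple objects, and so all objects of finite length. It
contains $L$, hence every $R^nL$, hence every line bundle by
Proposition \ref{connected}. By Lemma \ref{filtration} it is
$D^b(\Cscr)$.
\end{proof}

\section{Finite generation of the Grothendieck group}
\label{sec6}
Putting the cases together, we obtain the theorem of Reiten and Van den
Bergh.

\begin{theorem}
\label{main}
Let $k$ be an algebraically closed field, and let $\Cscr$ be a
connected noetherian hereditary abelian $\Ext$-finite $k$-category
which has a Serre functor. Then $K_0(\Cscr)$ is finitely generated if
and only if
\begin{itemize}
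\item[(i)] $\Cscr$ has a tilting object, or
\item[(ii)] $\Cscr$ is equivalent to the category of finite dimensional
nilpotent representations of a cyclically oriented quiver
$\tilde A_n$, with $0\le n<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i) the group $K_0(\Cscr)$ is generated by the indecomposable
summands of a tilting object, and in case (ii) by the $n+1$ simple
objects.

Conversely, let $K_0(\Cscr)$ be finitely generated. If $\Cscr$ has a
nonzero projective, then (i) holds by Proposition \ref{projective}.
Suppose that it has none. If all objects have finite length, then (ii)
holds by Proposition \ref{tube}. Otherwise Lemma \ref{filtration}
provides a line bundle, and (i) holds by Proposition \ref{tilting}.
\end{proof}

\section{Examples and comments}
\label{sec7}
The word ``nilpotent'' in (ii) is implicit in \cite{RV1} and explicit
in \cite{RV2}. The category of all finite dimensional representations
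of an oriented cycle is not connected.

The model for section \ref{sec4} is $\Cscr=\coh X$ for a smooth
projective curve $X$, with $L=\Oscr_X$. The orbits are the closed
points, $R_x^nL=\Oscr_X(-nx)$, and $\Gamma$ takes sections over the
affine curve $X\setminus\{x\}$. For $X=\PP^1$ we get $A=k[t]$ and
$T=\Oscr\oplus\Oscr(-1)$.

Finite generation of $K_0(\Cscr)$ enters in two ways. Proposition
\ref{projective} and Lemmas \ref{orbits} and \ref{filtration} use it
only through the Euler form. The full hypothesis is needed just once,
for the last assertion of Proposition \ref{dedekind}, and this is what
excludes curves of positive genus.

\end{document}
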